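\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\fT}{\mathfrak{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}
\title{The optimal bound for almost invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a subspace $A$ meets each of its translates under a linear group in codimension at most $r$, then some invariant sum of intersections of translates meets $A$ in a subspace which has codimension at most $r$ in the sum, and bounded codimension in $A$. We show that the optimal bound in this theorem of Kazhdan and Polishchuk has order $r^2\log r$, over every division ring. This closes a gap left open by Polishchuk and Ryan. We also settle their problem in characteristic two.
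\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Schlichting \cite{sch} and of Bergman and Lenstra \cite{bl}, a subgroup which a group of automorphisms moves only by a bounded index lies at bounded index from an invariant one. For subsets the best possible bound was found by Neumann \cite{neu}, and the linear analogue goes back to Wagner \cite{wa98}. To state it, write
\[ d(A,B)=\dim A/(A\cap B) \]
for subspaces $A$ and $B$ of a vector space, and suppose that a group $G$ acts linearly with $d(A,gA)\le r$ for all $g\in G$. Kazhdan and Polishchuk \cite[Theorem A]{kp} obtained an invariant subspace $D$, which is a finite sum of finite intersections of translates of $A$, such that $d(D,A)\le r$ and $d(A,D)\le r(r+1)^{r+1}$. They conjectured that the second bound can be made polynomial, and possibly linear, at least for finite $G$.

The polynomial conjecture was recently proved by Polishchuk and Ryan \cite[Theorem 5.3]{pr}, with $d(A,D)=O(r^2\log r)$. If $D$ is allowed to be any invariant subspace with $d(D,A)\le r$, they improve this to $r(r+1)$ \cite[Theorem 5.2]{pr}, and outside characteristic two they show by means of projective planes that $r^2$ cannot be beaten \cite[Theorem 6.1]{pr}. They leave two questions about this bound open \cite[Section 1]{pr}: the gap between $r^2$ and $r^2\log r$ for sums of intersections, and the lower bound in characteristic two.

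We shall answer both. The main result (Theorem \ref{thm:lower}) is that the logarithm is necessary. Over any division ring and for every large $r$, there is a finite group with a subspace $A$ as above, such that every admissible $D$ satisfies
\[ d(A,D)\ge c\,r^2\log r, \]
where $c>0$ is an absolute constant. More generally, if the condition on $D$ is relaxed to $d(D,A)\le r+s$ with $s+1\le r^{1-\delta}$ for a fixed $\delta>0$, then the optimal bound has order $r^2\log r/(s+1)$.

The logarithm in the upper bound comes from a greedy covering argument, of the kind analysed by Lov\'asz \cite{lov}. To show that it is needed we construct, in Section \ref{sec:intersecting}, a set of size $O(r)$ which meets all its translates under a group, although $r\log r$ translates, up to a constant, are required to cover any orbit. We start from the familiar intersecting family formed by a row and a column of a grid, thin it out at random, and let a non-abelian group act so that different rows are thinned almost independently. Section \ref{sec:position} provides subspaces in general position, which turn the number of translates into a loss of dimension. They play the part of the Vandermonde hyperplanes which Polishchuk and Ryan use for cyclic groups \cite[Proposition 7.2]{pr}. The two constructions are combined in Section \ref{sec:sums}.

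In the last section we prove the quadratic lower bound for arbitrary invariant subspaces in characteristic two.

\section{Intersecting families}\label{sec:intersecting}

Let $q$ be a prime, and let $E$ be the Heisenberg group of order $q^3$, realised as the group of permutations
\[ (t;y_1,y_2)\longmapsto (t+a;\ y_1+b,\ y_2+ay_1+c),\qquad a,b,c\in\bbF_q, \]
of $\bbF_q\times\bbF_q^2$. This action is regular, and it is the product of an action on $\bbF_q$ and an action on $\bbF_q^2$.

\begin{dfn}\label{dfn:group}
Put $G=E\times E$. Let $R$ and $C$ be two copies of $\bbF_q\times\bbF_q^2$, whose elements we call \emph{rows} and \emph{columns}. An element $g=(g_1,g_2)$ of $G$ acts
\[ \text{on $R$ by } (t,y)\mapsto(g_1t,g_2y),\qquad\text{and on $C$ by } (t,y)\mapsto(g_2t,g_1y). \]
The \emph{level} of a row or column $(t,y)$ is $t$.
\end{dfn}

Thus $|G|=q^6$, and $G$ acts regularly on $R\times C$. The actions on the two factors are linked as follows.

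\begin{lem}\label{lem:twist}
An element of $G$ which maps some row to a row of a different level fixes at most $q^2$ columns. The same holds with rows and columns interchanged.
\end{lem}
\begin{proof}
Let $g=(g_1,g_2)$ change the level of a row. Then the parameter $a$ of $g_1$ is non-zero. If $g$ fixes the column $(t;y_1,y_2)$, then $ay_1+c=0$, which determines $y_1$. The other case is symmetric.
\end{proof}

\begin{thm}\label{thm:intersecting}
For every sufficiently large prime $q$ there are a finite $G$-set $\Omega$ and a subset $B\subseteq\Omega$ such that
\begin{enumerate}
\item $|B|\le 4q^3$;
\item $xB\cap x'B\neq\emptyset$ for all $x,x'\in G$;
\item if $T\subseteq G$ and $|T|<\frac1{50}q^3\log_2q$, then $\bigcup_{x\in T}xB$ contains no orbit of $G$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix a row $\rho_0$ and a column $\gamma_0$. Choose partitions $C=C_0\sqcup C_1$ and $R=R_0\sqcup R_1$ by tossing an independent fair coin for each column and each row. For $\alpha,\beta\in\{0,1\}$ put
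\[ B_{\alpha\beta}=(\{\rho_0\}\times C_\alpha)\cup(R_\beta\times\{\gamma_0\})\subseteq R\times C. \]
Let $\Omega=R\times C\times\{0,1\}^2$, with $G$ acting trivially on the last factor, and let $B=\bigcup_{\alpha,\beta}B_{\alpha\beta}\times\{(\alpha,\beta)\}$. Then $|B|\le 2|C|+2|R|=4q^3$.

Given $x,x'\in G$, put $\rho=x\rho_0$ and $\gamma=x'\gamma_0$. There are $\alpha$ and $\beta$ with $x^{-1}\gamma\in C_\alpha$ and $x'^{-1}\rho\in R_\beta$. Then $(\rho,\gamma,\alpha,\beta)$ lies in both $xB$ and $x'B$. So (1) and (2) hold for any choice of the partitions.

For (3), put $h=\lfloor\frac1{20}\log_2q\rfloor$ and $n=\lfloor q^{1/4}\rfloor$. Let us call a \emph{grid} any list of rows $\rho_1,\dots,\rho_n$, columns $\gamma_1,\dots,\gamma_n$, and subsets $X_1,\dots,X_n,Y_1,\dots,Y_n$ of $G$ with at most $h$ elements each. A grid is \emph{separated} if
\begin{itemize}
\item the $n^2$ sets $X_i^{-1}\gamma_j\subseteq C$ are pairwise disjoint, and
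\item the $n^2$ sets $Y_j^{-1}\rho_i\subseteq R$ are pairwise disjoint.
\end{itemize}
This does not depend on the partitions. A cell $(i,j)$ of the grid is \emph{$(\alpha,\beta)$-free} if $X_i^{-1}\gamma_j$ is disjoint from $C_\alpha$ and $Y_j^{-1}\rho_i$ is disjoint from $R_\beta$.

We claim that the partitions can be chosen so that every separated grid has an $(\alpha,\beta)$-free cell for each $(\alpha,\beta)$. Fix a separated grid and a pair $(\alpha,\beta)$. Each cell is free with probability at least $4^{-h}\ge q^{-1/10}$. These $n^2$ events depend on disjoint sets of coins, so they are independent, and the probability that none occurs is at most $\exp(-n^2q^{-1/10})$. The number of grids is at most $q^{6n}(q^6+1)^{2nh}\le q^{20nh}$. Hence the claim fails with probability at most
\[ 4\exp\bigl(n\,(20h\ln q-nq^{-1/10})\bigr), \]
which is less than $1$ for large $q$. We fix partitions as claimed.

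Now let $T$ be as in (3). For large $q$ we have $|T|\le hq^3/2$. For a row $\rho$ and a column $\gamma$ put
\[ X(\rho)=\{x\in T:x\rho_0=\rho\},\qquad Y(\gamma)=\{x\in T:x\gamma_0=\gamma\}. \]
Call $\rho$ \emph{light} if $|X(\rho)|\le h$, and call $\gamma$ \emph{light} if $|Y(\gamma)|\le h$. As the sets $X(\rho)$ partition $T$, there are at least $q^3/2$ light rows. Likewise there are at least $q^3/2$ light columns. Choose light rows $\rho_1,\dots,\rho_n$ and light columns $\gamma_1,\dots,\gamma_n$ uniformly and independently, and put $X_i=X(\rho_i)$ and $Y_j=Y(\gamma_j)$. Each choice takes any given value with probability at most $2q^{-3}$.

Let us check that this grid is separated with positive probability. The probability that two of the $\rho_i$ have the same level is at most $2n^2q^{-1}$. Fix rows of pairwise distinct levels, and suppose that $X_i^{-1}\gamma_j$ meets $X_{i'}^{-1}\gamma_{j'}$, where $(i,j)\ne(i',j')$. This means that
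\[ \gamma_{j'}=x'x^{-1}\gamma_j\qquad\text{for some } x\in X_i \text{ and } x'\in X_{i'}. \]
If $j\ne j'$, then $\gamma_{j'}$ is independent of $\gamma_j$, so this has probability at most $2h^2q^{-3}$. If $j=j'$, then $i\neq i'$, and $x'x^{-1}$ maps $\rho_i$ to $\rho_{i'}$. By Lemma \ref{lem:twist} it fixes at most $q^2$ columns, so the probability is at most $2h^2q^{-1}$. Thus the first condition in the definition of a separated grid fails with probability at most
\[ 2n^2q^{-1}+2h^2n^4q^{-3}+2h^2n^3q^{-1}. \]
By symmetry the same bound holds for the second condition. Since $n\le q^{1/4}$, the bound tends to $0$ as $q\to\infty$, uniformly in $T$. So some choice gives a separated grid.

Given $(\alpha,\beta)$, let $(i,j)$ be an $(\alpha,\beta)$-free cell of this grid. If $(\rho_i,\gamma_j)\in xB_{\alpha\beta}$ with $x\in T$, then either $x\in X_i$ and $x^{-1}\gamma_j\in C_\alpha$, or $x\in Y_j$ and $x^{-1}\rho_i\in R_\beta$. Both are excluded. Hence $\bigcup_{x\in T}xB$ misses a point of each of the four orbits $R\times C\times\{(\alpha,\beta)\}$.
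\end{proof}

\begin{rmk}
No abelian group acting regularly on a set can serve here. If a subset $B$ of an abelian group meets all its translates, then $B-B$ is the whole group, so $|B|$ translates of $B$ cover it.
\end{rmk}

\section{Subspaces in general position}\label{sec:position}

We keep the group $G$ of Definition \ref{dfn:group}, although in this section only its order $N=q^6$ matters. For a field $F$ we regard the group algebra $F[G]$ as the space of functions on $G$. It carries the non-degenerate bilinear form $\langle f,v\rangle=\sum_{g\in G}f(g)v(g)$, which is invariant under left translation. For $f\in F[G]$, let $\rk(f)$ be the dimension of the left ideal generated by $f$, that is, of the span of the translates $gf$.

\begin{lem}\label{lem:count}
Let $p\ne q$ be a prime and $e\ge1$. At most $p^{9e}$ elements $f\in\bbF_p[G]$ have $\rk(f)=e$.
\end{lem}
\begin{proof}
By the theorems of Maschke and Wedderburn, $\bbF_p[G]$ is a product of at most $q^6$ matrix algebras over finite fields, and every minimal left ideal lies in one factor. If the simple module of a factor has dimension $m$ over $\bbF_p$, then that factor has at most $p^m-1$ minimal left ideals. If this module is non-trivial, then the $q$-group $G$ has an orbit of length at least $q$ in it, whence $q\le p^m$. The trivial module contributes a single ideal. So the number of minimal left ideals of dimension $m$ is at most $p^{6m}(p^m-1)+1\le p^{7m}$.

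A left ideal of dimension $e$ is a direct sum of minimal left ideals, whose dimensions form one of the $2^{e-1}$ compositions of $e$. Hence there are at most $2^ep^{7e}$ such ideals, and each has $p^e$ elements.
\end{proof}

\begin{prp}\label{prp:position}
Let $F=\bbF_p$ for a prime $p\neq q$, or let $F=\bbQ$ and $p=2\ne q$. Let $K$ and $u$ be integers with
\[ 1\le K\le N\qquad\text{and}\qquad \max\{22N/K,\ 2\log_2N\}\le u\le N/40. \]
Then there is a subspace $U\le F[G]$ of dimension $u$ such that
\begin{enumerate}
\item $\sum_{x\in T}xU=F[G]$ for every $T\subseteq G$ with $|T|\ge K$;
\item $\rk(v)\ge N/20$ for every non-zero $v\in U$.
\end{enumerate}
\end{prp}
\begin{proof}
Suppose first that $F=\bbF_p$. Choose $v_1,\dots,v_u\in F[G]$ uniformly and independently, and let $U$ be their span.

Assume that (1) fails for $T$. Then some non-zero $f$ satisfies $\langle x^{-1}f,v_i\rangle=0$ for all $x\in T$ and all $i$. Put $e=\rk(f)$ and $e'=\lceil eK/N\rceil$. Choose $S\subseteq G$ of size $e$ such that the vectors $gf$, for $g\in S$, are linearly independent. Every left translate $g'S$ has the same property, and the average of $|g'S\cap T^{-1}|$ over $g'\in G$ is $e|T|/N$. So there are $e'$ linearly independent translates of $f$ which are orthogonal to all the $v_i$.

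For a given $f$ and given independent translates, this has probability $p^{-e'u}$. Note that $N^{e'}\le p^{e'u/2}$ and $e'u/2\ge 11e$, by the lower bounds on $u$. By Lemma \ref{lem:count}, the probability that (1) fails is therefore at most
\[ \sum_{e\ge1}p^{9e}N^{e'}p^{-e'u}\le\sum_{e\ge1}p^{-2e}\le\frac13. \]

There are fewer than $p^u$ non-trivial linear combinations of the $v_i$, and each is uniformly distributed. By Lemma \ref{lem:count}, at most $2p^{9N/20}$ elements of $F[G]$, including $0$, have rank less than $N/20$. So the probability that some non-trivial combination has rank less than $N/20$ is at most $2p^{u-11N/20}<\frac12$. Hence there is a choice for which the $v_i$ are linearly independent and (1) and (2) hold.

For $F=\bbQ$, take such $v_i$ over $\bbF_2$ and lift them to functions with values in $\{0,1\}$. The rank of an integer matrix is at least the rank of its reduction modulo $2$. This gives linear independence and (1). It also gives (2), since a non-zero element of $U$ can be rescaled to an integer combination of the $v_i$ whose coefficients are not all even.
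\end{proof}

\section{Sums of intersections}\label{sec:sums}

Let $k$ be a division ring. Vector spaces over $k$ are right vector spaces.

\begin{dfn}
Let a finite group $G$ act linearly on a finite-dimensional $k$-vector space $V$, and let $A\le V$. We say that $A$ is \emph{$r$-almost invariant} if $d(A,gA)\le r$ for all $g\in G$. A subspace $D$ is \emph{flat over $A$} if
\[ D=\sum_{T\in\fT}\ \bigcap_{x\in T}xA \]
for some collection $\fT$ of subsets of $G$.

Let $f_k(r,s)$ be the least number such that, for all such $G$ and $V$ and every $r$-almost invariant $A$, there is a $G$-invariant subspace $D$ which is flat over $A$, with $d(D,A)\le r+s$ and $d(A,D)\le f_k(r,s)$.
\end{dfn}

The case $s=0$ is that of the theorem of Kazhdan and Polishchuk. For an invariant $D$, the numbers $d(D,gA)$ and $d(gA,D)$ do not depend on $g$.

\begin{thm}\label{thm:lower}
There are absolute constants $c>0$ and $r_0$ with the following property. Let $k$ be a division ring, and let $r$ and $s\ge0$ be integers with $r\ge r_0(s+1)$. Then there are a finite group $G$, a finite-dimensional representation $V$ of $G$ over $k$, and an $r$-almost invariant subspace $A\le V$, such that every $G$-invariant subspace $D$ which is flat over $A$ and has $d(D,A)\le r+s$ satisfies
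\[ d(A,D)\ge c\,\frac{r^2}{s+1}\,\log\frac r{s+1}. \]
\end{thm}
\begin{proof}
Extension of scalars from the prime field $F$ of $k$ preserves dimensions, sums and intersections, and it preserves and reflects invariance. The subspaces flat over $A\otimes_Fk$ are thus the extensions of those flat over $A$, and we may assume that $k=F$. Let $p$ be the characteristic of $F$ if this is positive, and $p=2$ otherwise.

Put $z=\bigl(r/(8(s+1))\bigr)^{1/3}$. By Bertrand's postulate, each of the intervals $(z/4,z/2]$ and $(z/2,z]$ contains a prime. So there is a prime $q\ne p$ with
\begin{equation}\label{eq:q}
\frac r{512(s+1)}<q^3\le\frac r{8(s+1)},
\end{equation}
and $q$ is as large as we like if $r_0$ is large. Let $G$ be the group of Definition \ref{dfn:group}, and put
\[ N=q^6,\qquad K=\bigl\lceil\tfrac1{50}q^3\log_2q\bigr\rceil,\qquad u=\lceil22N/K\rceil,\qquad m=\lfloor r/(2u)\rfloor. \]
For large $q$ we have $K\le N$ and $2\log_2N\le u\le q^3\le N/40$. Moreover $u\le 23N/K$, and $m\ge r/(4u)$ since $r\ge8u$. Let $B\subseteq\Omega$ be as in Theorem \ref{thm:intersecting}, and let $U\le F[G]$ be as in Proposition \ref{prp:position}.

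By \eqref{eq:q} we have $(s+1)|B|\le r/2$, so the integer
\[ \ell=r-(s+1)(|B|-1)-mu \]
is non-negative. Let $\Omega'$ be the disjoint union of $s+1$ copies of $\Omega$ and $\ell$ copies of the regular $G$-set. Let $B'\subseteq\Omega'$ consist of $B$ in each copy of $\Omega$, and of the identity in each copy of $G$. Then
\begin{equation}\label{eq:size}
|B'|+mu=r+s+1,\qquad\text{and}\qquad |B'\cap gB'|\ge s+1\quad\text{for all } g\in G.
\end{equation}
Furthermore, if $|T|<K$ then $\bigcup_{x\in T}xB'$ contains no orbit. For the copies of $\Omega$ this is Theorem \ref{thm:intersecting}(3), and for the copies of $G$ it holds because $K\le N$.

Let $A'\le F^{\Omega'}$ be the space of functions vanishing on $B'$, and put
\[ V=F^{\Omega'}\oplus F[G]^m,\qquad A=A'\oplus(U^\perp)^m. \]
Since $U^\perp$ has codimension $u$, it follows from \eqref{eq:size} that
\[ d(A,gA)\le|gB'\setminus B'|+mu\le r \]
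for all $g\in G$. So $A$ is $r$-almost invariant.

Let $D=\sum_{T\in\fT}\bigcap_{x\in T}xA$ be invariant, with $d(D,A)\le r+s$. Sums and intersections are computed in each direct summand separately, so $D=D'\oplus(D'')^m$, where
\[ D'=\sum_{T\in\fT}\bigcap_{x\in T}xA'\qquad\text{and}\qquad D''=\sum_{T\in\fT}\Bigl(\sum_{x\in T}xU\Bigr)^{\!\perp} \]
are both invariant. Put $Z=(D'')^\perp$, a left ideal of $F[G]$. As $(D''+U^\perp)^\perp=Z\cap U$, we have
\begin{equation}\label{eq:dual}
d(D'',U^\perp)=u-\dim(Z\cap U)\qquad\text{and}\qquad d(U^\perp,D'')=\dim Z-\dim(Z\cap U).
\end{equation}

We claim that $Z\cap U\ne0$. If every $T\in\fT$ has at least $K$ elements, then $D''=0$ by Proposition \ref{prp:position}(1), and $Z=F[G]$. So suppose that some $T\in\fT$ has fewer than $K$ elements. Then every orbit in $\Omega'$ has a point outside $\bigcup_{x\in T}xB'$, and the indicator function of this point lies in $D'$. By invariance $D'=F^{\Omega'}$. If $Z\cap U=0$, then \eqref{eq:size} and \eqref{eq:dual} give
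\[ d(D,A)=|B'|+mu=r+s+1, \]
contrary to our assumption. This proves the claim.

By Proposition \ref{prp:position}(2), it follows that $\dim Z\ge N/20$. Using \eqref{eq:dual} again, we obtain
\[ d(A,D)\ge m\Bigl(\frac N{20}-u\Bigr)\ge\frac{mN}{40}\ge\frac{rN}{160u}\ge\frac{rK}{3680}. \]
Since $K\ge\frac1{50}q^3\log_2q$, the theorem follows from \eqref{eq:q}.
\end{proof}

For $s=0$ the matching upper bound is \cite[Theorem 5.3]{pr}. The argument of Polishchuk and Ryan applies to every $s$ once its parameter is changed, and for a finite group it is short enough to include.

\begin{prp}\label{prp:upper}
If $r\ge1$ and $0\le s\le r$, then
\[ f_k(r,s)\le r+\frac{6r^2}{s+1}\ln(6r^2). \]
\end{prp}
\begin{proof}
Let $A\le V$ be $r$-almost invariant under a finite group $G$, and write $\bbE$ for the average over $g\in G$. Put $\varepsilon=\frac{s+1}{2(r+s+1)}$, and for $W\le V$ define
\[ \Phi(W)=(1-\varepsilon)\dim W-\bbE\dim(gA\cap W). \]
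Then $\Phi(W+W')+\Phi(W\cap W')\le\Phi(W)+\Phi(W')$, so the minimisers of $\Phi$ are closed under sums. Let $W$ be the greatest minimiser. It is $G$-invariant.

Comparing $W$ with $W\cap A$ gives
\[ (1-\varepsilon)\,d(W,A)\le\bbE\,d(gA\cap W,A)\le r. \]
As $1-\varepsilon>r/(r+s+1)$, we get $d(W,A)\le r+s$.

For any $L\le V$, the space $(L\cap gA)/(L\cap gA\cap W)$ embeds in $(gA\cap(W+L))/(gA\cap W)$. So comparing $W$ with $W+L$ gives
\begin{equation}\label{eq:greedy}
\bbE\,d(L\cap gA,W)\le(1-\varepsilon)\,d(L,W).
\end{equation}
Since $d(A\cap gA,W)\ge d(A,W)-r$, the case $L=A$ yields $d(A,W)\le r/\varepsilon$.

Put $j=\lfloor\varepsilon^{-1}\ln(r/\varepsilon)\rfloor+1$. Applying \eqref{eq:greedy} $j$ times, we find $L=A\cap g_1A\cap\dots\cap g_jA$ with $d(L,W)\le(1-\varepsilon)^jr/\varepsilon<1$, that is, $L\le W$. Then $D=\sum_{g\in G}gL$ is invariant and flat over $A$, and $L\le D\le W$. Hence $d(D,A)\le r+s$ and $d(A,D)\le jr$. It remains to note that $\varepsilon^{-1}\le6r/(s+1)$.
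\end{proof}

\begin{cor}
Let $0<\delta\le1$. For all sufficiently large $r$, all $s\ge0$ with $s+1\le r^{1-\delta}$, and every division ring $k$,
\[ f_k(r,s)=\Theta\Bigl(\frac{r^2\log r}{s+1}\Bigr), \]
with constants depending only on $\delta$. In particular $f_k(r,0)=\Theta(r^2\log r)$.
\end{cor}
\begin{proof}
Combine Theorem \ref{thm:lower} and Proposition \ref{prp:upper}.
\end{proof}

\begin{rmk}
The upper bound $O(r^2\log r)$ of \cite[Theorem 5.3]{pr} holds for any group of automorphisms of a modular lattice, and any invariant family with $d(a,b)\le r$ for all members $a$ and $b$. So $r^2\log r$ is the optimal order in that generality too. It is already attained by a single orbit of a finite nilpotent group of class two, whose order is invertible in $k$.
\end{rmk}

\section{Characteristic two}

We now drop the requirement that the invariant subspace be flat. The upper bound is then $r(r+1)$ \cite[Theorem 5.2]{pr}. As in \cite[Theorem 6.1]{pr}, the example comes from a projective plane. The proof below uses only collineations, and it works in every characteristic prime to the order of the plane. In particular, it applies in characteristic two to every odd prime power.

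\begin{thm}\label{thm:two}
Let $q$ be a prime power which is non-zero in the division ring $k$. Let $G=\PGL_3(\bbF_q)$ act on the space $V$ of $k$-valued functions on the projective plane over $\bbF_q$, and let $A$ be the subspace of functions vanishing on a line $L$. Then $A$ is $q$-almost invariant, and every $G$-invariant subspace $W$ with $d(W,A)\le q$ has $d(A,W)=q^2$.
\end{thm}
\begin{proof}
We have $\dim A=q^2$ and $d(A,gA)=|gL\setminus L|\le q$.

Let $W$ be invariant with $d(W,A)\le q$. Let $Z$ be the left vector space of all functions $z$ such that $\sum_Pz(P)w(P)=0$ for every $w\in W$, where $P$ runs over the points of the plane. Then $Z$ is $G$-invariant. The restrictions to $L$ of the elements of $W$ form a space of dimension $d(W,A)<|L|$. Hence $Z$ contains a non-zero function $z$ supported on $L$.

Choose affine coordinates $(x,y)$ such that $L$ is the closure of the line $y=0$ and $z(0,0)\ne0$. Subtract from $z$ its image under the translation $(x,y)\mapsto(x,y+1)$, which fixes every point at infinity. We obtain an element $z'\in Z$ which vanishes at infinity and satisfies
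\[ z'(x,y)=z(x,0)\,\bigl(\delta_0(y)-\delta_1(y)\bigr), \]
where $\delta_a$ is the indicator function of $a\in\bbF_q$. Now add up the images of $z'$ under the $q$ shears $(x,y)\mapsto(x,y+tx)$, for $t\in\bbF_q$. The sum vanishes at infinity and wherever $x\neq0$, while on the line $x=0$ it equals $q\,z(0,0)(\delta_0-\delta_1)$. Since $q\,z(0,0)\ne0$, it follows that $w(0,0)=w(0,1)$ for all $w\in W$.

As $G$ is doubly transitive on points, $W$ consists of constant functions. Thus $A\cap W=0$, and $d(A,W)=q^2$.
\end{proof}

So over every division ring the optimal bound is $(1+o(1))r^2$ for arbitrary invariant subspaces, at least along the prime powers of Theorem \ref{thm:two}, whereas it has order $r^2\log r$ for sums of intersections. We have not determined the leading constant in the latter case. Nor do our examples bear on the remaining problem of \cite{pr}, the best constant for the total distance $d(A,W)+d(W,A)$ in families with several orbits.

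\end{document}
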